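# An elementary proof of the Chen–Salter isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Salter proved that, over $\mathbb Z[1/2]$, the space of four unordered points on the affine line modulo translation is the moduli space of elliptic curves with a nonzero point and a nonzero differential. We give a one-page proof whose only input is the Weierstrass form of an elliptic curve. Both spaces are open in $\mathbb A^3$, and eliminating a variable from one pair of quadratic equations, in two ways, shows that the two open sets coincide.

## 1. The theorem

Let $\mathrm{Conf}_{[n]}$ be the configuration space of $n$ unordered distinct points of $\mathbb A^1$, that is, the scheme of monic separable polynomials of degree $n$. The group $\mathbb G_a$ acts on it by translation.

Let $\mathcal E^\circ$ be the universal elliptic curve over $\mathcal M_{1,1}$ and $\lambda^\circ$ the Hodge bundle, each with its zero section removed. Put
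$$\mathcal X=\mathcal E^\circ\times_{\mathcal M_{1,1}}\lambda^\circ .$$
An object of $\mathcal X$ over a scheme $T$ is a *triple* $(E,Q,\omega)$. Here $E/T$ is an elliptic curve with origin $O$, $Q$ is a section disjoint from $O$, and $\omega$ is a generator of $\Omega^1_{E/T}$. We do not assume that $\mathcal X$ is a scheme.

Over an algebraically closed field of characteristic $\ne2$, a monic separable quartic $f$ gives a triple by the following rule.

> $(*)$ The curve $E$ is the smooth completion of $w^2=f(z)$. The points $O,Q$ are its two points over $z=\infty$. The differential is fixed by $\omega|_O=d(1/z)|_O$.

Exchanging $O$ and $Q$ gives an isomorphic triple, via $w\mapsto -w$. Chen and Salter define $Q$ as twice any ramification point $P$ of $z$. This is the same point, because $\operatorname{div}(z-z(P))=2(P)-(O)-(Q)$.

**Theorem** ([CS, Theorem A]). *Over $\mathbb Z[1/2]$, the stack $\mathcal X$ is a scheme, and there is an isomorphism*
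$$\alpha:\mathrm{Conf}_{[4]}/\mathbb G_a\xrightarrow{\ \sim\ }\mathcal X$$
*given on geometric points by $(*)$.*

### Previous proofs

I know of two proofs over $\mathbb Z[1/2]$, and one classical argument over $\mathbb Z[1/6]$.

1. Chen and Salter [CS] construct the universal double cover from the homotopy exact sequence of étale fundamental groups and the Hurwitz action of the braid group. They conclude by Zariski's main theorem. Passing to $\mathbb Z[1/2]$ requires a modified exact sequence and a separate discussion of automorphisms in characteristic 3.

2. The theorem also follows from the case $n=2$ of Lekili–Polishchuk [LP, Theorem 1.4.2], by completing a square and restricting to smooth curves. Their result includes singular curves. Its proof uses duality and residues to construct functions with prescribed poles, finds a basis of the resulting coordinate ring, and rebuilds the curve as Proj of a Rees algebra.

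3. Mordell's correspondence ([M]; see [AH, §2.2]) sends a point $(x_0,y_0)$ of $y^2=x^3+Ax+B$ to the quartic $z^4-6x_0z^2+8y_0z-4A-3x_0^2$. Together with the formula for the discriminant of a quartic, it quickly gives an isomorphism over $\mathbb Z[1/6]$. Nakamura used Mordell's transformation in characteristic zero to relate Ferrari's resolvent map to the universal punctured elliptic curve ([N]; see [MN, §3]). This argument does not give the full theorem: in characteristic 3 the quartic forgets $x_0$, and ordinary curves have no short Weierstrass equation.

### What is new

The contribution is the short proof of the full statement in §3. Its formulas are classical. The cubic normal form appears, for example, in [BH] and [I, §2.1]. The substitution relating it to a quartic is a version of Mordell's, and in essentially this form it is used in the theory of continued fractions [AR, vdP].

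Two observations turn these formulas into a proof.

* The normal form is unique over every $\mathbb Z[1/2]$-scheme. This reduces the theorem to the equality of two open subsets of $\mathbb A^3$, which can be tested over fields.
* Written as a pair of quadratic equations, the substitution is an isomorphism of affine curves whenever $Q$ is a smooth point, even if the cubic is singular elsewhere. This single fact gives both the equality of the open sets and the rule $(*)$.

The proof therefore uses no fundamental groups, Zariski's main theorem, residues or Rees algebras, and it computes no discriminant. Characteristic 3 needs no separate treatment.

## 2. The quoted input

We use the standard theory of Weierstrass equations ([KM, §2.2], [D]), in the following form.

A projective cubic over a ring $R$ with affine equation
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$$
is smooth along $O=[0:1:0]$. There $x/y$ is a local parameter, and $x,y$ have poles of orders $2,3$. The cubic is an elliptic curve exactly when its geometric fibres are smooth, which is an open condition on the base. On an elliptic curve, restriction to $O$ is a bijection from generators of $\Omega^1$ to generators of $O^*\Omega^1$.

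Every elliptic curve has such *Weierstrass coordinates* $(x,y)$ Zariski locally on the base. Given one pair, the others are exactly
$$x'=u^2x+r,\qquad y'=u^3y+u^2sx+t\qquad(u\in R^\times;\ r,s,t\in R).\tag{1}$$

Comparing leading terms at $O$, and comparing coefficients of $xy$, gives
$$d(x'/y')|_O=u^{-1}\,d(x/y)|_O,\qquad a_1'=ua_1-2s.\tag{2}$$

## 3. Proof of the theorem

Work over $\mathbb Z[1/2]$. To a point $(a,b,c)$ of $\mathbb A^3$ attach a quartic and a projective cubic:
$$f_{a,b,c}(z)=(z^2-a)^2+4cz-4b,\qquad E_{a,b,c}:\ \ y(y-c)=x(x^2+ax+b).$$
Let $U\subset\mathbb A^3$ be the open subscheme where the quartic is separable. Let $V\subset\mathbb A^3$ be the open subscheme where the cubic is smooth. Over $V$, make $E_{a,b,c}$ into a triple by setting $Q=(0,0)$ and $\omega|_O=d(x/y)|_O$.

**Step 1: $\mathrm{Conf}_{[4]}/\mathbb G_a\cong U$.**
Since $4$ is invertible, every monic quartic is, in a unique way, a translate of a quartic $z^4+p_2z^2+p_3z+p_4$. The latter equals $f_{a,b,c}$ for exactly one $(a,b,c)$, namely
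$$a=-p_2/2,\qquad b=(p_2^2-4p_4)/16,\qquad c=p_3/4 .$$
So $\mathrm{Conf}_{[4]}\cong\mathbb G_a\times U$ equivariantly, and the quotient is $U$.

**Step 2: $\mathcal X\cong V$.**
Let $(E,Q,\omega)$ be a triple over any $\mathbb Z[1/2]$-scheme $T$. We claim that it has exactly one pair of Weierstrass coordinates satisfying
$$d(x/y)|_O=\omega|_O,\qquad a_1=0,\qquad x(Q)=y(Q)=0 .$$
The last condition makes sense because $Q$ is disjoint from $O$.

Locally on $T$, start from any coordinates and apply (1). By (2), the first condition holds for exactly one $u$, and then the second holds for exactly one $s$. The third then holds for exactly one pair $(r,t)$. Being unique, these local coordinates glue, which proves the claim.

In these coordinates $a_1=a_6=0$, so the equation is that of $E_{a,b,c}$ with $(a,b,c)=(a_2,a_4,-a_3)$. Thus every triple over $T$ is isomorphic to $E_{a,b,c}$ for a unique $(a,b,c)\in V(T)$, by a unique isomorphism. This says that $V\to\mathcal X$ is an isomorphism.

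**Step 3: $U=V$.**
Open subschemes with the same geometric points are equal. So let $a,b,c$ lie in an algebraically closed field of characteristic $\neq2$, and write $f=f_{a,b,c}$ and $E=E_{a,b,c}$.

If $b=c=0$, then $f$ is a square and $E$ is singular at $Q=(0,0)$. The point lies in neither $U$ nor $V$.

Now suppose $(b,c)\ne(0,0)$. Then $E$ is smooth at $Q$, since its equation has a nonzero linear term. Consider the subscheme $C$ of $(x,y,z)$-space defined by
$$\boxed{\,zx=y-c,\qquad zy=x^2+ax+b.\,}$$

*Eliminate $z$.* No point of $C$ has $x=y=0$, since that would force $b=c=0$. Where $x$ is invertible, the first equation gives $z$ and the second becomes the equation of $E$. Where $y$ is invertible, the second gives $z$ and the first becomes the equation of $E$. So forgetting $z$ is an isomorphism $C\cong E\smallsetminus\{O,Q\}$.

*Eliminate $y$.* Substituting $y=zx+c$ leaves the single equation $x^2+(a-z^2)x=cz-b$. In the coordinates $z$ and $w=2x+a-z^2$, it reads $w^2=f(z)$.

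Hence
$$E\smallsetminus\{O,Q\}\ \cong\ \{w^2=f(z)\}.\tag{3}$$
The left side is smooth exactly when $E$ is, because $E$ is smooth at $O$ and $Q$. The singular points of the right side are given by $w=f(z)=f'(z)=0$, so it is smooth exactly when $f$ is separable. Therefore $U=V$.

**Conclusion.** The three steps give an isomorphism over $\mathbb Z[1/2]$,
$$\alpha:\ \mathrm{Conf}_{[4]}/\mathbb G_a\cong U=V\cong\mathcal X,\qquad f_{a,b,c}\longmapsto (E_{a,b,c},Q,\omega).$$
At a geometric point of $U$, (3) says that $E$ is the smooth completion of $w^2=f(z)$, with $O$ and $Q$ as its points at infinity. Also $1/z=x/(y-c)$, so (2) with $u=1$ gives $d(1/z)|_O=d(x/y)|_O=\omega|_O$. Thus $\alpha$ is given by $(*)$. $\qquad\blacksquare$

A morphism between open subschemes of $\mathbb A^3_{\mathbb Z[1/2]}$ is determined by its effect on complex points. So $\alpha$ is the same morphism as the one in [CS].

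## 4. Complements

Nothing in this section is needed for the theorem.

### The two braid group sequences

Work over $\mathbb C$. Corollary B of [CS] says that the two projections of $\mathcal X$ induce the two exceptional exact sequences for the braid group $B_4$. The proof there uses a classification of homomorphisms $B_4\to B_3$ and the Hopf property of braid groups. The formula for $\alpha$ makes both unnecessary.

As in [CS], we use three standard facts:

* $\mathrm{Conf}_{[n]}$ is a $K(B_n,1)$.
* The centre $Z(B_4)$ is generated by the full twist.
* $\pi_1(\mathcal E^\circ)\cong\operatorname{Aut}^+(F_2)$, where $F_2=\pi_1(E\smallsetminus O)$.

*The projection to $\lambda^\circ$.* By (1) and (2), sending a cubic $g$ to the curve $Y^2=g(x)$ with $\omega|_O=d(x/Y)|_O$ identifies $\mathrm{Conf}_{[3]}/\mathbb G_a$ with $\lambda^\circ$. Putting $Y=y-c/2$ shows that the projection $U\to\lambda^\circ$ is
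$$f_{a,b,c}\longmapsto g(x)=x^3+ax^2+bx+c^2/4 .$$
Ferrari's map sends the roots $z_i$ of $z^4+p_2z^2+p_3z+p_4$ to the three numbers $z_iz_j+z_kz_l$. These are the roots of the resolvent
$$\rho(\theta)=(\theta-p_2)(\theta^2-4p_4)-p_3^2 .$$
For $f_{a,b,c}$ we have $(p_2,p_3,p_4)=(-2a,\,4c,\,a^2-4b)$, so
$$\rho(-2a-4x)=-4x\cdot16(x^2+ax+b)-16c^2=-64\,g(x).$$
Modulo translation, the projection is therefore Ferrari's map followed by scaling by $-1/4$. Since $\mathbb C^\times$ is connected, it is homotopic to Ferrari's map. It is also a fibre bundle with fibre $E\smallsetminus O$ over an aspherical base. Its homotopy sequence is thus Ferrari's sequence
$$1\to F_2\to B_4\to B_3\to1 .$$

*The projection to $\mathcal E^\circ$.* This is the $\mathbb C^\times$-torsor that rescales $\omega$. By $(*)$, multiplying the four points by $\mu$ replaces $\omega$ by $\omega/\mu$. A generating loop in a fibre therefore rotates the configuration once, and so represents the full twist or its inverse. The homotopy sequence gives the sequence of [DFG],
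$$1\to Z(B_4)\to B_4\to\operatorname{Aut}^+(F_2)\to1 .$$

### The prime 2 must be inverted

Over $\overline{\mathbb F}_2$, let $E$ be ordinary and let $Q$ have order 2. Then $-1$ is a nontrivial automorphism of $(E,Q,\omega)$, so $\mathcal X$ is not a scheme.

Nor is $\mathcal X$ isomorphic to the quotient stack $[\mathrm{Conf}_{[4]}/\mathbb G_a]$. The separable quartic $z^4+z$ is fixed by the group of translations $\mathbb F_4\cong(\mathbb Z/2)^2$. But an elliptic curve has only one automorphism of order 2, because its endomorphism ring has no zero divisors.
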